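\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\allowdisplaybreaks

\title{Stable derivations in positive genus and polar moulds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B40, 20F36.}
\keywords{stable derivation algebra, surface braids, pentagon relation, moulds}

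\begin{document}
\begin{abstract}
We prove that the derivation algebras of the pure braid Lie algebras of a once-punctured surface of positive genus are stable from two strands on. This is the case left open by Tsunogai's stability theorem. In genus one it identifies his two-strand algebra with the elliptic Grothendieck--Teichm\"uller Lie algebra, as was conjectured. We also show that the latter is defined by a single commutation relation.
\end{abstract}
\maketitle

\section{Introduction}
This article concerns the graded Lie algebra $L_r$ of the pure braid group on $r$ strands of a once-punctured surface of genus $g\ge1$. A derivation of $L_r$ is \emph{braid-like} if it preserves the kernels of the maps forgetting a strand and the conjugacy classes of the inertia elements. Let $\cD^{(r)}$ be the Lie algebra of such derivations of positive degree, modulo inner ones. Forgetting strands gives a tower
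\[\cdots\longrightarrow\cD^{(4)}\longrightarrow\cD^{(3)}\longrightarrow\cD^{(2)}\longrightarrow\cD^{(1)},\]
which bounds the graded images of the mapping class group and of the Galois group. Its maps are injective \cite{ik92,ntu95}. Ihara \cite{ihara92} proved that the analogous tower in genus zero is stationary from two moving points on. For $g\ge1$, Tsunogai \cite{tsunogai03} proved this from three points on. The step from two to three remained open. The difficulty is that Drinfeld's pentagon relation involves three strands and the puncture, so it cannot be written in $L_2$. Our first theorem settles this step in every genus.

\begin{theorem}[$=$ Theorem \ref{thm:stable}]\label{thm:A}
For all $g\ge1$ and $r\ge2$, the map $\cD^{(r)}\to\cD^{(2)}$ is an isomorphism.
\end{theorem}

Moreover, for two strands the conditions defining $\cD^{(2)}$ hold automatically.

\begin{theorem}[$=$ Theorem \ref{thm:inertia}]\label{thm:B}
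Every derivation of $L_2$ of positive degree is braid-like.
\end{theorem}

For $g=1$, the algebra $L_2$ is the elliptic braid Lie algebra $\ft_{1,3}$. Enriquez's Lie algebra $\grt_{ell}$ \cite{enriquez14} acts on it, and the pentagon relation is part of the definition of $\grt_{ell}$. Schneps \cite[\S1.2]{schneps20} records the conjecture that $\grt_{ell}$ is the whole of Tsunogai's algebra of special derivations of $\ft_{1,3}$. We obtain it in a form that needs no speciality assumption.

\begin{corollary}[$=$ Corollary \ref{cor:ell}]
Every derivation of $\ft_{1,3}$ of positive degree is the sum of an inner derivation and an element of $\grt_{ell}$.
\end{corollary}

In genus one, much less than a derivation is needed. The next statement can be viewed as an elliptic counterpart of Furusho's theorem that the pentagon implies the hexagons \cite{furusho10}. Its notation is explained in \S\ref{sec:prelim}.

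\begin{theorem}[$=$ Theorem \ref{thm:one}]\label{thm:C}
Let $g=1$ and let $n\ge2$ be even. Let $\alpha(a,b)$ and $\chi(x,y)$ be Lie polynomials of degrees $n+1$ and $n/2$, with $\chi=0$ if $n\le4$. Assume that
\begin{equation}\label{eq:E}
\bigl[\alpha_1-[\chi(t_{12},t_{20}),a_1],\,a_1+a_2\bigr]+[a_1,\alpha_{12}]=0
\end{equation}
in $L_2$. Then $\chi\in\grt_1$, and $(\chi,\alpha)$ extends uniquely to an element of $\grt_{ell}$.
\end{theorem}

One step of the method resembles Kawamura's proof of \'Ecalle's senary relation \cite{kawamura25,ecalle11}. For the polar flexion unit, that relation says that double shuffle derivations preserve inertia at infinity, although their definition does not ask for it (see also \cite{schneps25,ef25}). Kawamura compares twisted operators with untwisted ones by conjugating with moulds built from a flexion unit. Here the twisted operators are those that move a strand along a handle. A substitution built from the polar unit turns them into multiplication by linear forms (\S\ref{sec:polar}); only this elementary part of the flexion calculus is used. Theorem \ref{thm:B} is then the positive genus counterpart of the senary relation. The independence of the same linear forms yields the pentagon (\S\ref{sec:pentagon}), which is the main step.

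Normalizing a derivation through centralizers of inertia elements, and extending it once the pentagon is known, are techniques of \cite{ihara92,ntu95,tsunogai03,enriquez14}. Hoshi and Mochizuki \cite{hm22} proved profinite analogues of Theorems \ref{thm:A} and \ref{thm:B} for three or more points. We treat graded Lie algebras only, and make no claim about profinite or pro-$\ell$ groups.

\section{Preliminaries}\label{sec:prelim}
We fix a field $\K$ of characteristic zero and a symplectic $\K$-vector space $H$ with basis $a^\nu,b^\nu$ ($1\le\nu\le g$), where $\langle a^\nu,b^\nu\rangle=1$. Put $F=\Lie(H)$ and $\omega=\sum_\nu[a^\nu,b^\nu]$. We write $a=a^1$, $b=b^1$ and $\omega'=\omega-[a,b]$, and denote by $Z$ the set of the other basis vectors. We often use that the centralizer of a non-zero element of a free Lie algebra is the line it spans.

\subsection{Braid Lie algebras}
The Lie algebra $L_r$ has generators $v_i$ of degree $1$, linear in $v\in H$, for $1\le i\le r$, and $t_{ij}=t_{ji}$ of degree $2$, for distinct $i,j\in\{0,\dots,r\}$. The index $0$ stands for the puncture. For $I\subset\{1,\dots,r\}$, let $\xi\mapsto\xi_I$ be the homomorphism $F\to L_r$ with $v_I=\sum_{i\in I}v_i$, and let $F_I$ be its image. We write $12$ for $\{1,2\}$, and so on. The defining relations are
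\begin{align}
[v_i,w_j]&=\langle v,w\rangle t_{ij}&&(i\ne j),\label{eq:a}\\
[v_k,t_{ij}]&=0&&(k\ne i,j),\label{eq:b}\\
\omega_i+\textstyle\sum_{j\ne i}t_{ij}&=0&&(1\le i\le r),\label{eq:c}
\end{align}
where the last sum includes $j=0$. In particular $L_1=F$.

Let $p_k\colon L_r\to L_{r-1}$ be the map that kills all $v_k$ and $t_{kj}$. Its kernel $N_k$ is the ideal generated by the $v_k$. We use the standard fact \cite{ntu95} that $N_k$ is the free Lie algebra on a basis of $\{v_k\}$ together with the $t_{kj}$, $j\ne0,k$. By \eqref{eq:c}, any one of these $t_{kj}$ may be replaced by $t_{k0}$.

For disjoint sets $I,J$ put $t_{IJ}=\sum_{i\in I,j\in J}t_{ij}$. Relation \eqref{eq:a} gives $[v_J,\omega_I]=[v_I,t_{IJ}]$, and then \eqref{eq:b} and \eqref{eq:c} give
\begin{equation}\label{eq:diag}
[v_i+v_j,t_{ij}]=0,\qquad
\omega_I=-t_{I,I^c}+(2g-2)\sum_{i<i'\in I}t_{ii'},
\end{equation}
where $I^c$ is the complement of $I$ in $\{0,\dots,r\}$. It follows that $[t_{ij},t_{kl}]=0$ and $[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. So the Drinfeld--Kohno Lie algebra $\ft_{0\dots r}$ maps to $L_r$.

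For disjoint non-empty $I,J\subset\{1,\dots,r\}$, the same formulas show that $v_1\mapsto v_I$, $v_2\mapsto v_J$ defines a homomorphism $L_2\to L_r$, written $X\mapsto X^{I,J}$. If $\chi(x,y)$ is a Lie polynomial without linear term and $K=(I\cup J)^c$, then
\begin{equation}\label{eq:cable}
\chi(t_{12},t_{20})^{I,J}=\chi(t_{IJ},t_{JK}),
\end{equation}
because the last sum in \eqref{eq:diag}, taken for $J$, commutes with $t_{IJ}$ and $t_{JK}$.

\begin{definition}
A derivation $D$ of $L_r$ is \emph{braid-like} if $D(N_k)\subset N_k$ for all $k$ and $D(t_{ij})\in[t_{ij},L_r]$ for all $i,j$. We denote by $\cD^{(r)}$ the direct sum over $n\ge1$ of the spaces of braid-like derivations of degree $n$, modulo inner derivations.
\end{definition}

In $L_2$ we put $\ff=\Lie(t_{12},t_{20})$ and $c=t_{12}+t_{10}+t_{20}$. The element $c$ commutes with all $t_{ij}$, and
\begin{equation}\label{eq:cforms}
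c=t_{20}-\omega_1=t_{10}-\omega_2=(2g-1)t_{12}-\omega_{12}.
\end{equation}
We have $L_2=N_2\oplus F_1=N_2\oplus F_{12}=N_1\oplus F_2$. Hence the centralizers in $L_2$ are
\begin{equation}\label{eq:cent}
C(t_{20})=F_1\oplus\K t_{20},\qquad C(t_{10})=F_2\oplus\K t_{10},\qquad C(t_{12})=F_{12}\oplus\K t_{12}.
\end{equation}
The automorphism of $L_2$ exchanging the two strands is denoted by $\sigma$.

\subsection{The Lie algebra $\grt_1$}
A Lie polynomial $\chi(x,y)$ without linear term belongs to $\grt_1$ if
\[\chi(x,y)+\chi(y,x)=0,\qquad\chi(x,y)+\chi(y,z)+\chi(z,x)=0\quad(x+y+z=0),\]
and if the element
\begin{multline}\label{eq:pent}
\mathcal P(\chi)=\chi(t_{12},t_{23}+t_{20})+\chi(t_{13}+t_{23},t_{30})\\
-\chi(t_{23},t_{30})-\chi(t_{12}+t_{13},t_{20}+t_{30})-\chi(t_{12},t_{23})
\end{multline}
of $\ft_{0123}$ vanishes. We use the following known results.

\begin{theorem}[\cite{furusho10,drinfeld91,barnatan98}]\label{thm:known}
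Let $\chi$ be homogeneous.
\begin{enumerate}
\item (Furusho) If $\deg\chi\ge3$ and $\mathcal P(\chi)=0$, then $\chi\in\grt_1$.
\item (Drinfeld) If $\chi\in\grt_1$, then $[\chi(y,x),y]+[\chi(z,x),z]=0$ whenever $x+y+z$ commutes with $x,y,z$.
\item (Mac Lane's coherence) Let $\chi\in\grt_1$. To the non-planar rooted binary trees $T$ with leaves $0,\dots,r$ one can attach elements $\Psi_T\in\ft_{0\dots r}$ such that
\[\Psi_{T'}-\Psi_T=\chi(t_{IJ},t_{JK})\]
whenever $T'$ arises from $T$ by replacing a subtree $I(JK)$ with $(IJ)K$. Here a subtree and its set of leaves are denoted by the same letter.
\end{enumerate}
\end{theorem}

\section{Polar straightening}\label{sec:polar}
In this section we compute the kernels of the operators used later. Let $Y$ be a finite alphabet and $A=\K\langle a,Y\rangle$. Let $\cM$ be the space of finite sums of terms $f(q_0,\dots,q_m)\,y_1\cdots y_m$, where $y_k\in Y$ and $f$ is a rational function whose denominator is a product of differences $q_i-q_j$. It is an algebra of moulds for the product
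\[f(q_0,\dots,q_m)w\cdot f'(q_0,\dots,q_{m'})w'=f(q_0,\dots,q_m)f'(q_m,\dots,q_{m+m'})ww'.\]
We embed $A$ in $\cM$ by $a^{k_0}y_1a^{k_1}\cdots y_ma^{k_m}\mapsto q_0^{k_0}\cdots q_m^{k_m}\,y_1\cdots y_m$.

Put $u_k=q_{k-1}-q_k$. For $S\subset Y$, let $\partial_S$ be the derivation of $\cM$ that multiplies the coefficient of $y_1\cdots y_m$ by
\[u_S=\sum_{k:\,y_k\in S}u_k.\]
It sends $y$ to $[a,y]$ for $y\in S$, and kills $a$ and the other letters. In particular $\partial_Y=\ad a$.

Let $\fE(u)=1/u$ be the polar flexion unit. If $e$ is a linear combination of non-empty words in $Y$, let $\fE e$ be obtained by multiplying the coefficient of each word of length $m$ by $\fE(u_1+\dots+u_m)$. Thus $[a,\fE e]=e$.

\begin{proposition}\label{prop:polar}
Let $b\in S\subset Y$, and let $e$ be a linear combination of non-empty words in $Y\setminus S$. Let $\partial$ be the derivation of $A$ with $\partial b=[a,b]+e$ that agrees with $\partial_S$ on the other generators. Let $\gamma\colon A\to\cM$ be the homomorphism with $\gamma(b)=b-\fE e$ that fixes the other generators. Then
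\[\gamma\circ\partial=\partial_S\circ\gamma,\qquad\ker\partial=\K\langle a,Y\setminus S\rangle.\]
\end{proposition}
\begin{proof}
Both sides of the first identity send $b$ to $[a,b]$, and they clearly agree on the other generators. Suppose that $\partial P=0$. Since $u_S\ne0$ on every word containing a letter of $S$, no such word occurs in $\gamma(P)$. The components of $P$ and $\gamma(P)$ of highest degree in $b$ coincide. Hence $P$ is free of $b$, and $P=\gamma(P)$ lies in $\K\langle a,Y\setminus S\rangle$. The reverse inclusion is clear.
\end{proof}

\begin{corollary}\label{cor:ker}
\begin{enumerate}
\item For $r\ge2$, the centralizer of $a_1+\dots+a_{r-1}$ in $N_r$ is the subalgebra generated by $a_r$, the $z_r$ with $z\in Z$, and $t_{r0}$. The map $L_r\to F$ forgetting the strands $1,\dots,r-1$ is injective on it.
\item For $g=1$ and $r=2$, the centralizer of $a_1+a_2$ in $N_2$ is $\Lie(a_2,t_{12})$.
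\end{enumerate}
\end{corollary}
\begin{proof}
For (1), use the free generators $a_r$, $b_r$, $z_r$, $t_{r0}$ and $t_{r2},\dots,t_{r,r-1}$. By \eqref{eq:c} and \eqref{eq:diag}, the operator $-\ad(a_1+\dots+a_{r-1})$ is the derivation $\partial$ for $S=\{b_r,t_{r2},\dots,t_{r,r-1}\}$ and $e=\omega'_r+t_{r0}$. The injectivity holds because $a$, $Z$ and $\omega$ are free in $F$. Indeed, for a lexicographic order with $a$ largest, their leading words are $a$, the letters of $Z$, and $ab$. For (2), use the generators $a_2,b_2,t_{12}$, with $S=\{b_2\}$ and $e=t_{12}$.
\end{proof}

\section{Preservation of inertia}
Here we prove Theorem \ref{thm:B} and put derivations of $L_2$ into a normal form.

\begin{lemma}\label{lem:inertia}
Let $(s,I)$ be $(t_{20},1)$ or $(t_{12},12)$. If $X\in L_2$ satisfies $[v_I,X]\in[s,L_2]$ for all $v\in H$, then $X\in\K s+[s,L_2]$.
\end{lemma}
\begin{proof}
The element $p_2(X)$ is central in $F$, so $X\in N_2$. Also $[s,L_2]=[s,N_2]$ by \eqref{eq:cent}. We work in the enveloping algebra $U=\K\langle H,s\rangle$ of $N_2$, and drop the index $2$ from the letters of $H$. Let $U^\circ$ be spanned by the words that begin and end with a letter of $H$. Then
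\[\overline U:=U/(\K[s]+[s,U])\cong\bigoplus_{k\ge0}s^kU^\circ,\]
and $\overline U$ is graded by the number of letters $s$.

The derivation $\ad v_I$ of $U$ kills $s$. On $w\in H$ it is given by
\[w\mapsto-\langle v,w\rangle(\omega+s)\quad(s=t_{20}),\qquad w\mapsto[v,w]+\langle v,w\rangle s\quad(s=t_{12}).\]
Let $\partial^\circ_v$ be the derivation obtained by dropping the multiples of $s$ in these formulas. It preserves $U^\circ$ and the grading, while $\ad v_I-\partial^\circ_v$ raises the grading by one.

Suppose that the class of $X$ in $\overline U$ is non-zero, and let $\sum_ks^kW_k$, with $W_k\in U^\circ$, be its lowest component. Then $\partial_v^\circ W_k=0$ for all $v$ and $k$. Apply Proposition \ref{prop:polar} with $v=a$. For $s=t_{20}$ we take $S=\{b\}$ and $e=\omega'$. For $s=t_{12}$ we take $S=\{b\}\cup Z$ and $e=0$. In both cases $W_k$ is free of $b$. By symmetry it is free of every basis vector of $H$. Hence $W_k=0$, a contradiction.

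Thus $X\in\K[s]+[s,U]$. The Poincar\'e--Birkhoff--Witt projection $U\to N_2$ commutes with $\ad s$ and kills $s^k$ for $k\ne1$. Applying it gives the claim.
\end{proof}

\begin{theorem}\label{thm:inertia}
Every derivation $D$ of $L_2$ of degree $n\ge1$ is braid-like.
\end{theorem}
\begin{proof}
Apply $D$ to $[v_I,s]=0$. Lemma \ref{lem:inertia} gives $D(s)\in[s,L_2]$ for $s=t_{20}$ and $s=t_{12}$, since $D(s)$ has degree greater than $2$. The case of $t_{10}$ follows by applying $\sigma$.

After adding an inner derivation we may assume $D(t_{20})=0$. Then $D(v_1)\in F_1+\lambda(v)t_{20}$ for a scalar $\lambda(v)$, by \eqref{eq:cent}. Applying $p_1\circ D$ to $[v_1,w_2]=\langle v,w\rangle t_{12}$ gives $\lambda(v)[\omega,w]=0$ for all $w$, so $\lambda=0$. Therefore $D(N_1)\subset N_1$, and symmetrically $D(N_2)\subset N_2$.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $D$ be a derivation of $L_2$ of degree $n\ge1$. After adding an inner derivation to $D$, there are a derivation $\delta$ of $F$ with $\delta\omega=0$ and elements $Q,R\in[\ff,\ff]$ such that
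\begin{equation}\label{eq:normal}
\begin{gathered}
D(v_1)=(\delta v)_1,\qquad D(v_2)=(\delta v)_2+[R,v_2],\\
D(t_{20})=0,\qquad D(t_{12})=[Q,t_{12}],\qquad D(t_{10})=[R,t_{10}].
\end{gathered}
\end{equation}
They satisfy
\begin{equation}\label{eq:special}
[Q,t_{12}]+[R,t_{10}]=0
\end{equation}
and, if $n\ge2$,
\begin{equation}\label{eq:cross}
(\delta v)_{12}-(\delta v)_1-(\delta v)_2=[R-Q,v_2]-[Q,v_1]\qquad(v\in H).
\end{equation}
\end{proposition}
\begin{proof}
As in the previous proof, we arrange that $D(t_{20})=0$ and $D(v_1)=(\delta v)_1$. Applying $p_2$ to $D(t_{10})\in[t_{10},L_2]$ gives $\delta\omega\in[\omega,F]$. After adding $\ad\xi_1$ for a suitable $\xi\in F$, we also have $\delta\omega=0$. Then $D(c)=0$ by \eqref{eq:cforms}.

By \eqref{eq:cent} we can choose $Q\in N_2$ of degree $n$ with $D(t_{12})=[Q,t_{12}]$. The derivation $D'=D-\ad Q$ preserves $C(t_{12})$ and induces $\delta$ through $p_2$. Hence
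\begin{equation}\label{eq:Dprime}
D'(v_{12})=(\delta v)_{12}+\mu(v)t_{12},
\end{equation}
where the scalar $\mu(v)$ vanishes if $n\ge2$. It follows that $D'(\omega_{12})=0$, so $D'(c)=0$ and $[Q,c]=0$. Lemma \ref{lem:twist} in the appendix gives $Q\in\ff$. If $n=2$, we subtract a multiple of $\ad t_{20}$ from $D$ and may take $Q=0$. So $Q\in[\ff,\ff]$ in all cases.

Next choose $R\in N_1$ of degree $n$ with $D(t_{10})=[R,t_{10}]$. If $Q=0$, then $D(t_{10})=0$ and we take $R=0$. The derivation $D''=D-\ad R$ preserves $C(t_{10})\cap N_2=F_2$, and acts there as the derivation that $D$ induces through $p_1$. Since $p_1(Q)=0$, applying $p_1$ to \eqref{eq:Dprime} shows that this derivation is $\delta$. Thus $D''(c)=0$, so $[R,c]=0$. Lemma \ref{lem:twist}, with the strands exchanged, gives $R\in\Lie(t_{12},t_{10})$. If $R\ne0$ then $n\ge4$, so $R\in[\ff,\ff]$ because $c$ is central in $\ft_{012}$.

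Finally, \eqref{eq:special} is the equation $D(c)=0$, and \eqref{eq:cross} follows from \eqref{eq:normal} and \eqref{eq:Dprime}.
\end{proof}

\section{Pentagon relation}\label{sec:pentagon}
The left-hand side of \eqref{eq:cross} measures the failure of additivity of $\xi\mapsto\xi_I$ in $I$, so it satisfies a cocycle identity on three strands. In this section we show that this identity forces the pentagon. A single vector $v=a$ suffices.

\begin{proposition}\label{prop:pent}
Let $\alpha\in F$ and $Q,S\in[\ff,\ff]$ satisfy
\begin{equation}\label{eq:cross2}
\alpha_{12}-\alpha_1-\alpha_2=[S,a_2]-[Q,a_1]
\end{equation}
in $L_2$. Write $Q=\chi(t_{12},t_{20})$. Then $\mathcal P(\chi)=0$.
\end{proposition}
\begin{proof}
Let $\Theta$ be the left-hand side of \eqref{eq:cross2}. Then $\Theta^{I,J}=\alpha_{I\cup J}-\alpha_I-\alpha_J$, and so
\[\Theta^{12,3}+\Theta^{1,2}-\Theta^{1,23}-\Theta^{2,3}=0\]
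in $L_3$. Substituting the right-hand side of \eqref{eq:cross2} gives
\begin{equation}\label{eq:three}
[\Pi_1,a_1]+[\Pi_2,a_2]+[\Pi_3,a_3]=0,
\end{equation}
where
\begin{align*}
\Pi_1&=Q^{1,23}-Q^{12,3}-Q^{1,2},\\
\Pi_2&=Q^{2,3}-Q^{12,3}+S^{1,2}-S^{1,23},\\
\Pi_3&=S^{12,3}-S^{1,23}-S^{2,3}+S.
\end{align*}
The last term of $\Pi_3$ is the Lie polynomial $S$ in $t_{12},t_{20}\in L_3$. We may add it because it commutes with $a_3$.

By \eqref{eq:cable}, we can regard the $\Pi_i$ as elements of $\ft_{0123}$. Forgetting the index $3$ sends each of them to zero. Hence they are Lie polynomials in
\[e_0=t_{30},\qquad e_1=t_{13},\qquad e_2=t_{23}.\]

The elements $a_3,e_0,e_1,e_2$ are free in $N_3$, since $e_0=-\omega_3-e_1-e_2$ and $a,\omega$ are free in $F$. We apply \S\ref{sec:polar} to them, and write $U_j=u_{\{e_j\}}$. By \eqref{eq:b} and \eqref{eq:diag}, the operators $\ad a_1$, $\ad a_2$ and $\ad a_3$ are multiplication by $-U_1$, $-U_2$ and $U_0+U_1+U_2$. Let $\pi_i\in\K$ be the coefficient in $\Pi_i$ of a given word in $e_0,e_1,e_2$. Equation \eqref{eq:three} says that
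\[\pi_3U_0+(\pi_3-\pi_1)U_1+(\pi_3-\pi_2)U_2=0.\]
The forms $U_j$ attached to the letters occurring in the word are non-zero and involve disjoint sets of the independent variables $u_k$. So if the word contains both $e_0$ and $e_1$, then $\pi_1=\pi_3=0$. We conclude that
\[\Pi_1\in\Lie(t_{13},t_{23})+\Lie(t_{23},t_{30}).\]

Comparing \eqref{eq:cable} with \eqref{eq:pent}, we have
\[\mathcal P(\chi)=-\Pi_1-\chi(t_{23},t_{30})-\chi(t_{12},t_{23}).\]
Therefore $\mathcal P(\chi)=P'+P''$ with $P'\in[\ft_{123},\ft_{123}]$ and $P''\in[\ft_{023},\ft_{023}]$. Forgetting the index $0$ kills $\mathcal P(\chi)$ and $P''$ and fixes $P'$, so $P'=0$. Forgetting the index $1$ shows in the same way that $P''=0$.
\end{proof}

\begin{corollary}\label{cor:grt}
In Proposition \ref{prop:normal}, we have $Q=\chi(t_{12},t_{20})$ and $R=\chi(t_{10},t_{20})$ for some $\chi\in\grt_1$.
\end{corollary}
\begin{proof}
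By \eqref{eq:special}, $Q$ determines $R$, so we may assume $Q\ne0$. If $n=4$, then $Q=\kappa w$ and $R=\kappa'w$ with $w=[t_{12},t_{20}]$. Equation \eqref{eq:special} becomes $(\kappa-\kappa')[w,t_{12}]=\kappa'[w,t_{20}]$, which forces $Q=0$. So $\deg\chi\ge3$. By \eqref{eq:cross}, Proposition \ref{prop:pent} and Theorem \ref{thm:known} (1), we have $\chi\in\grt_1$. Theorem \ref{thm:known} (2) shows that $\chi(t_{10},t_{20})$ is the solution $R$ of \eqref{eq:special}.
\end{proof}

\section{From two strands to all strands}
This section contains the proof of Theorem \ref{thm:A}. The first lemma is known \cite{ntu95,tsunogai03}. We include a proof because it is short in our setting.

\begin{lemma}\label{lem:inj}
The map $\cD^{(r)}\to\cD^{(r-1)}$ is injective for $r\ge2$.
\end{lemma}
\begin{proof}
The assignment $v_i\mapsto v_i$, $t_{i0}\mapsto t_{i0}+t_{ir}$ ($i<r$) defines a section of $p_r$ whose image commutes with $t_{r0}$. So a class in the kernel has a representative $D$ with $D(L_r)\subset N_r$ and $D(t_{r0})=0$. For $i<r$, the element $D(v_i)$ lies in $N_r\cap N_i$ and commutes with $t_{r0}$. Hence it is zero.

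Let $\delta$ be the derivation of $F$ that $D$ induces on the last strand; it kills $\omega$. Proposition \ref{prop:normal}, applied to the strands $1$ and $r$, shows that $\delta$ is inner. So $\delta\in\K\ad\omega$, and after adding a multiple of $\ad t_{r0}$ to $D$ we have $\delta=0$. Now $D(a_r)$ commutes with $a_1+\dots+a_{r-1}$, so it vanishes by Corollary \ref{cor:ker} (1). The same argument applies to every basis vector of $H$. Thus $D=0$.
\end{proof}

\begin{theorem}\label{thm:stable}
For $r\ge2$, the map $\cD^{(r)}\to\cD^{(2)}$ is an isomorphism.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:inj}, it remains to lift a derivation $D$ of the form \eqref{eq:normal}. Take $\chi$ from Corollary \ref{cor:grt} and the elements $\Psi_T$ from Theorem \ref{thm:known} (3). Put
\begin{align*}
\widetilde D(v_i)&=(\delta v)_i+[\Psi_T,v_i]&&\text{if $T$ has the form $i(T_0)$},\\
\widetilde D(t_{ij})&=[\Psi_T,t_{ij}]&&\text{if $T$ contains the subtree $(ij)$}.
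\end{align*}
These do not depend on the choice of $T$. Two trees of the first kind are joined by moves inside $T_0$, whose contributions commute with $v_i$. Two trees of the second kind are joined by moves that treat $(ij)$ as one leaf, and their contributions commute with $t_{ij}$. We check that $\widetilde D$ respects the defining relations.

For \eqref{eq:a}, choose a tree $K$ on the leaves other than $i,j$, and let $T=i(jK)$. The relations of $\grt_1$ give
\[\Psi_{(ij)K}-\Psi_T=\chi(t_{ij},t_{jK})=Q^{i,j},\qquad
\Psi_{j(iK)}-\Psi_T=\chi(t_{iK},t_{jK})=R^{i,j}.\]
Therefore $\widetilde D(X^{i,j})=D(X)^{i,j}+[\Psi_T,X^{i,j}]$ for $X=v_1,v_2,t_{12}$. Since $D$ respects \eqref{eq:a}, so does $\widetilde D$.

For \eqref{eq:b}, use one tree $k(T_0)$ in which $T_0$ contains $(ij)$, and note that $(\delta v)_k$ commutes with $t_{ij}$.

For \eqref{eq:c}, we have $\widetilde D(\omega_i)=[\Psi_T,\omega_i]$ when $T=i(T_0)$, because $\delta\omega=0$. So it suffices to prove that
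\[\widetilde D(t_{iJ})=[\Psi_T,t_{iJ}]\]
whenever $T$ contains a subtree $iJ$. We use induction on $|J|$; the case $|J|=1$ is the definition. Let $J=J_1J_2$, and put $x=t_{J_1J_2}$, $y=t_{iJ_1}$ and $z=t_{iJ_2}$. Apply the induction hypothesis to the trees obtained by replacing $i(J_1J_2)$ with $(iJ_1)J_2$ and with $(iJ_2)J_1$. This gives
\[\widetilde D(y+z)=[\Psi_T,y+z]+[\chi(y,x),y]+[\chi(z,x),z].\]
The last two terms cancel by Theorem \ref{thm:known} (2).

Thus $\widetilde D$ is a derivation of $L_r$, and it is braid-like by its definition. Forgetting the strands $3,\dots,r$ sends $\Psi_T$ to the element attached to the pruned tree, up to a summand independent of $T$. Hence $\widetilde D$ induces $D$ up to an inner derivation.
\end{proof}

\section{One equation in genus one}
In this section $g=1$. Then $L_2=\ft_{1,3}$, with $v_0=-v_1-v_2$ as the third strand. There is an additional homomorphism
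\[p_0\colon L_2\to F,\qquad v_1\mapsto-v,\quad v_2\mapsto v,\quad t_{12}\mapsto-\omega,\quad t_{10},t_{20}\mapsto0.\]
It kills $[\ff,\ff]$ and is injective on $\Lie(a_2,t_{12})$.

Following \cite{enriquez14} and \cite[(1.2.1)]{schneps20}, an element of $\grt_{ell}$ consists of $\chi\in\grt_1$ and a derivation $\delta$ of $F$ such that
\begin{equation}\label{eq:ell}
\begin{gathered}
v_1\mapsto(\delta v)_1+[v_1,\chi(t_{12},t_{20})],\qquad
v_2\mapsto(\delta v)_2+[v_2,\chi(t_{12},t_{10})],\\
v_0\mapsto(\delta v)(a_0,b_0)
\end{gathered}
\end{equation}
defines a derivation of $\ft_{1,3}$.

\begin{corollary}\label{cor:ell}
Every derivation of $\ft_{1,3}$ of degree $n\ge1$ is the sum of an inner derivation and a derivation \eqref{eq:ell} with $(\chi,\delta)\in\grt_{ell}$. If $n$ is odd, it is inner.
\end{corollary}
\begin{proof}
Put the derivation $D$ into the form \eqref{eq:normal}. If $n=1$, then $\delta a,\delta b\in\K\omega$, and $\delta\omega=0$ forces $\delta=0$. If $n\ge2$, applying $p_0$ to \eqref{eq:cross} gives $(\delta v)(-a,-b)=-\delta v$. So $D=0$ for odd $n$. For even $n$, Corollary \ref{cor:grt} gives $Q-R=\chi(t_{12},t_{10})$. Together with \eqref{eq:Dprime}, this shows that $D-\ad Q$ is given by \eqref{eq:ell}.
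\end{proof}

\begin{remark}
The derivations of $F$ of degree $7$ that kill $\omega$ form a space of dimension $2\cdot30-56=4$. Hence $\cD^{(2)}\to\cD^{(1)}$ is not surjective for $g=1$, and Theorem \ref{thm:A} cannot be extended to one strand.
\end{remark}

Equation \eqref{eq:E} says that \eqref{eq:ell} respects the single relation $[a_1,a_1+a_2]=0$, where $\alpha=\delta a$. We now show that it implies all the others.

\begin{theorem}\label{thm:one}
Let $n\ge2$ be even. Let $\alpha\in F$ have degree $n+1$, and let $\chi$ have degree $n/2$, with $\chi=0$ if $n\le4$. If \eqref{eq:E} holds, then there is a unique $\delta$ with $\delta a=\alpha$ and $(\chi,\delta)\in\grt_{ell}$.
\end{theorem}
\begin{proof}
Put $Q=\chi(t_{12},t_{20})$ and $R=Q-\sigma Q$.

\emph{Step 1: the pentagon.} Let $X=\alpha_1-[Q,a_1]$ and $W=X+\sigma X-\alpha_{12}$. Adding \eqref{eq:E} to its image under $\sigma$ gives $[W,a_{12}]=0$. Since $p_2(W)=0$, Corollary \ref{cor:ker} (2) shows that $W\in\Lie(a_2,t_{12})$. But $p_0(W)=\alpha(-a,-b)+\alpha=0$, so $W=0$. In other words,
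\begin{equation}\label{eq:dec}
\alpha_{12}+[Q,a_{12}]=\alpha_1+\alpha_2+[R,a_2].
\end{equation}
By Proposition \ref{prop:pent} and Theorem \ref{thm:known}, we have $\chi\in\grt_1$ and $R=\chi(t_{10},t_{20})$, and \eqref{eq:special} holds. Substituting \eqref{eq:dec} into \eqref{eq:E} gives
\begin{equation}\label{eq:aa}
[\alpha_1,a_2]+\bigl[a_1,\alpha_2+[R,a_2]\bigr]=0.
\end{equation}

\emph{Step 2: push-invariance.} For $\xi\in F$ and $v\in\{a,b\}$, define $\xi^v\in U(F)$ as follows: the derivation that sends $v$ to a new letter $t$ and kills the other generator sends $\xi$ to $\ad(\xi^v)t$. Let $*$ be the antipode of $U(F)$.

We read \eqref{eq:aa} in $N_2=\Lie(a_2,b_2,t_{12})$, modulo terms of degree at least $2$ in $t_{12}$. The element $R$ is such a term. Indeed, \eqref{eq:special} reads $[R,t_{20}]=[Q-R,t_{12}]$, so the part of $R\in\ff$ linear in $t_{12}$ commutes with $t_{20}$ and vanishes. Next, we have $[a_1,\alpha_2]=\ad(\alpha^b)_2\,t_{12}$. By symmetry and \eqref{eq:diag},
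\[[a_2,\alpha_1]=\ad(\alpha^b)_1\,t_{12}\equiv\ad\bigl((\alpha^b)^*\bigr)_2\,t_{12}.\]
Hence $\alpha^b=(\alpha^b)^*$, and the same holds for each component of $\alpha$ of fixed degree in $b$.

An induction on brackets shows that $\sum_{v\in\{a,b\}}[v,\ad((\xi^v)^*)\rho]=[\xi,\rho]$ for $\xi,\rho\in F$. Take $\rho=b$, and let $\xi$ be the component of $\alpha$ of degree $m$ in $b$. Since $\ad(\xi^b)b=m\xi$, we obtain
\[(m+1)[\xi,b]=\bigl[a,\ad((\xi^a)^*)b\bigr].\]
So there is a unique derivation $\delta$ of degree $n$ with $\delta a=\alpha$ and $\delta\omega=0$. Every element of $\grt_{ell}$ has $\delta\omega=0$ \cite[Theorem 1.2.1]{schneps20}, which gives the uniqueness in the theorem.

\emph{Step 3: the remaining relations.} Define a derivation $D$ of $N_2=\Lie(a_2,b_2,t_{20})$ by $D(v_2)=(\delta v)_2+[R,v_2]$ and $D(t_{20})=0$. Then $D(t_{12})=[Q,t_{12}]$, by \eqref{eq:c} and \eqref{eq:special}. For $\xi\in F$, consider the derivation
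\[d_\xi=[D,\ad\xi_1]-\ad(\delta\xi)_1\]
of $N_2$. It kills $t_{20}$, and $d_{[\xi,\eta]}=[\ad\xi_1,d_\eta]+[d_\xi,\ad\eta_1]$. We claim that $d_a=d_b=0$.

We have $d_a(a_2)=0$ by \eqref{eq:aa}. Using $[a_{12},t_{12}]=0$ and \eqref{eq:dec}, we get
\[d_a(t_{12})=-\bigl[\alpha_{12}+[Q,a_{12}],t_{12}\bigr]-\bigl[a_{12},[Q,t_{12}]\bigr]=0.\]
So $d_a(\omega_2)=0$, that is, $[a_2,d_ab_2]=0$. Hence $d_a=0$.

The derivation $D$ commutes with $\ad t_{20}$. It also commutes with $\ad c$, since $\ad c$ kills $\ff$, acts on $F_2$ as $-\ad\omega_2$, and $\delta\omega=0$. By \eqref{eq:cforms} this gives $d_\omega=0$. Therefore $d_b$ commutes with $\ad a_1$.

We have $p_1d_b=0$, because $p_1$ kills $F_1$. We also have $p_0d_b=0$, because $p_0D=\delta p_0$ on $N_2$ and $\delta$ has even degree. Now $d_ba_2$ commutes with $a_1$, so it vanishes by Corollary \ref{cor:ker} (1). Applying $d_b$ to $[a_{12},b_2]=-t_{20}$ then shows that $d_bb_2$ commutes with $a_{12}$. By Corollary \ref{cor:ker} (2) and $p_0d_b=0$, it vanishes too. This proves the claim.

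Thus $D$, together with $\delta$ on $F_1$, is a derivation of $L_2=N_2\rtimes F_1$. It satisfies \eqref{eq:normal}, and $D-\ad Q$ kills $t_{12}$, so \eqref{eq:Dprime} holds for it. As in Corollary \ref{cor:ell}, the derivation $D-\ad Q$ is \eqref{eq:ell}.
\end{proof}

\begin{remark}
Enriquez's section $\grt_1\to\grt_{ell}$ provides a solution $\alpha$ of \eqref{eq:E} for every homogeneous $\chi\in\grt_1$. Schneps \cite[Theorem 1.3.1]{schneps20} showed that this section is given by \'Ecalle's dimorphic transportation. Hence a homogeneous $\chi$ of degree at least $3$ lies in $\grt_1$ if and only if \eqref{eq:E} has a solution $\alpha$.
\end{remark}

\appendix
\section{Centralizer of the boundary twist}
We prove the lemma used in Proposition \ref{prop:normal}, for arbitrary $g\ge1$. The argument is that of \S\ref{sec:polar}, with $\omega$ in the role of $a$.

\begin{lemma}\label{lem:twist}
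The centralizer of $c$ in $N_2$ is $\ff$.
\end{lemma}
\begin{proof}
Write $t=t_{12}$ and identify $U(N_2)$ with $\K\langle H,t\rangle$. By \eqref{eq:cforms}, the derivation $-\ad c$ kills $t$ and sends $v\in H$ to $[\omega,v]$.

Let $\mathcal B$ be the set of non-empty words in the basis of $H$ that neither begin nor end with $ab$. The word $ab$ does not overlap itself. So every word in this basis is either a power of $ab$ or is uniquely of the form $(ab)^i\beta(ab)^j$ with $\beta\in\mathcal B$. For a lexicographic order with $a$ largest, $ab$ is the leading word of $\omega$. Hence the elements $\omega^i$ and $\omega^i\beta\omega^j$ form a basis of $\K\langle H\rangle$.

Consequently $\K\langle H,t\rangle$ has the basis $\omega^{k_0}y_1\omega^{k_1}\cdots y_m\omega^{k_m}$, where $y_k\in\mathcal B\cup\{t\}$ and no two consecutive $y_k$ lie in $\mathcal B$. Encode such an element as $q_0^{k_0}\cdots q_m^{k_m}\,y_1\cdots y_m$. Then $-\ad c$ is multiplication by $\sum_{y_k\in\mathcal B}(q_{k-1}-q_k)$, so its kernel is $\K\langle\omega,t\rangle$. The Lie elements of this kernel form $\Lie(\omega_2,t_{12})=\ff$.
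\end{proof}

\end{document}
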